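\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\va}{{\boldsymbol a}}
\newcommand{\vb}{{\boldsymbol b}}
\newcommand{\ve}{{\boldsymbol e}}
\newcommand{\vu}{{\boldsymbol u}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\vw}{{\boldsymbol w}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\medskip}

\newtheorem{thm}{Theorem}[section]
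\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{A short proof of the Heisenberg relation\\
for the parabolic Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mochizuki showed that the incidence varieties between the parabolic
Hilbert schemes of a surface with a smooth divisor satisfy Heisenberg
relations. We give a short proof, valid for algebraic cycles over any
algebraically closed field. The cell decomposition of the punctual
schemes is replaced by a sum of squares, and the case analysis for the
composition of two incidence varieties is replaced by one inequality.
The structure constants are read off from the zeros of two sections.
The only theorem on the geometry of Hilbert schemes that the proof
quotes is Fogarty's smoothness theorem.

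\noindent Keywords: Hilbert scheme, parabolic sheaf, Heisenberg algebra.

\noindent MSC: 14C05, 14C17.
\end{abstract}

\section{Introduction}

\subsection{Preliminary}

\subsubsection{Parabolic ideals and the aim of this paper}

We fix an algebraically closed field $k$ of any characteristic, a smooth
projective surface $X$ over $k$, and a smooth divisor $D\subset X$.
A {\em parabolic ideal} $E=(I,\cG_*)$ consists of an ideal
$I\subset\cO_X$ of finite colength and a sequence of surjections
$\cG_\alpha\to\cG_{\alpha+1}$ $(\alpha\in\ZZ)$. We require that
$\cG_\alpha=I\otimes\cO_D$ for $\alpha\ll0$, that $\cG_\alpha=0$ for
$\alpha\gg0$, and that $\cK_\alpha:=\ker(\cG_\alpha\to\cG_{\alpha+1})$
have finite length for $\alpha\neq0$. The length of $E$ at $z\in X$ is
the vector
\[
 \ell_z(E):=\length_z(\cO/I)\,\ve_0
 +\sum_{\alpha\neq0}\length_z(\cK_\alpha)\,\ve_\alpha
 \ \in\ \bigoplus_{\alpha\in\ZZ}\ZZ\ve_\alpha ,
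\]
and $\Supp E$ is the set of points where it is nonzero. The
{\em parabolic Hilbert scheme} $X^{[\vv]}$ parametrizes the $E$ with
$\sum_z\ell_z(E)=\vv$. We allow it to be empty. Statements about
dimension refer to the nonempty case.

The main result of Mochizuki's paper \cite{M} extends to these schemes
the Heisenberg relation of Nakajima \cite{N} and Grojnowski \cite{Gr}.
Our aim is to prove it more simply. The generating functions of \cite{M},
and the irreducibility of the representation deduced from them there,
are neither used nor reproved.

\subsubsection{Notation}

For $\vv=\sum v_\alpha\ve_\alpha$ we define three linear functions:
\[
 m(\vv):=v_0+\sum_{\alpha>0}v_\alpha,\qquad
 n(\vv):=v_0-\sum_{\alpha<0}v_\alpha,\qquad
 d(\vv):=m(\vv)+n(\vv).
\]
The operators are indexed by $\tilde C:=C\cup(-C)$, where
\[
 C_0:=\{j\ve_0\mid j\geq1\},\qquad
 C:=C_0\cup\{j\ve_0+\ve_\alpha\mid \alpha>0,\ j\geq0\}
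       \cup\{j\ve_0+\ve_\alpha\mid \alpha<0,\ j\geq1\}.
\]
For $\vu\in C$ let
\[
 \bigl(Y_\vu,\ \mu(\vu)\bigr):=
 \begin{cases}
  \bigl(X,\ (-1)^{m(\vu)-1}m(\vu)\bigr)&(\vu\in C_0),\\
  \bigl(D,\ (-1)^{m(\vu)-1}\bigr)&(\vu\notin C_0),
 \end{cases}
\]
and let $Y_{-\vu}:=Y_\vu$ and $\mu(-\vu):=-\mu(\vu)$. These numbers
$\mu(\vu)$ are the constants of \cite{M}. The symbol $\epsilon_\vv$ is
$1$ if $\vv=0$ and $0$ otherwise.

\subsection{The main result}

\subsubsection{The operators and their relation}

For $\vu\in C$, let
$Z^\circ(\vv,\vu)\subset X^{[\vv]}\times Y_\vu\times X^{[\vv+\vu]}$
be the set of triples $(E,z,E')$ such that $z\notin\Supp E$ and $E=E'$
on $X\setminus\{z\}$. The {\em incidence variety} $Z(\vv,\vu)$ is its
closure, with the reduced structure. Exchanging the outer factors gives
$Z^\circ(\vv+\vu,-\vu)\subset Z(\vv+\vu,-\vu)$.

For a scheme $Z$, we write $[Z]$ for the top-dimensional part of its
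fundamental cycle. (The incidence varieties are in fact equidimensional,
by \cite[Proposition 2.3]{ES}, but we shall not need this.)

Let $H^*$ be a Weil cohomology theory, or singular cohomology if
$k=\mathbb{C}$, and let $\HH(X,D):=\bigoplus_\vv H^*(X^{[\vv]})$. The
schemes $X^{[\vv]}$ are smooth and projective (Proposition
\ref{prop;smooth}). Hence $\vu\in\tilde C$ and $a\in H^*(Y_\vu)$
determine an operator on $\HH(X,D)$,
\[
 \fq_\vu(a)(c):=p_{3*}\bigl(p_1^*c\cup p_2^*a\cup[Z(\vv,\vu)]\bigr),
 \qquad c\in H^*(X^{[\vv]}),
\]
where $p_1,p_2,p_3$ are the projections. We multiply operators in the
order of the correspondences, so $AB$ means ``first $A$, then $B$''.
Brackets are graded commutators.

\begin{thm}[{\cite[Theorem 1.4]{M}}; Corollary \ref{cor;main} below]
\label{thm;main}
For all $\vu_1,\vu_2\in\tilde C$ and $a_i\in H^*(Y_{\vu_i})$,
\[
 \bigl[\fq_{\vu_1}(a_1),\fq_{\vu_2}(a_2)\bigr]
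 =\epsilon_{\vu_1+\vu_2}\,\mu(\vu_1)
 \Bigl(\int_{Y_{\vu_1}}a_1a_2\Bigr)\,\mathrm{id}_{\HH(X,D)}.
\]
\end{thm}

We obtain it from an identity in the integral Chow group, Theorem
\ref{thm;chow}, which is \cite[Theorem 5.2]{M}.

\begin{rem}
Our order of multiplication is the one dictated by
{\rm\cite[Theorem 5.2]{M}}. With the opposite order, the scalar in
Theorem {\rm\ref{thm;main}} reads
$-\epsilon_{\vu_1+\vu_2}\,\mu(\vu_1)\int a_2a_1$.
\end{rem}

\subsubsection{The method and earlier work}

The outline is due to Nakajima and is also followed in \cite{M}: bound
the dimension of the support of a composition, and find the
multiplicities of the largest components. In \cite{M}, smoothness comes
from an obstruction theory for parabolic sheaves. The dimensions of the
punctual schemes come from a cell decomposition, which needs the torus
character of the tangent space at every fixed point. The support is
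estimated in eight cases, and the constants are derived from the
computation of Ellingsrud and Str\o mme \cite{ES}. We replace these four
steps as follows.
\begin{itemize}
\item
Locally, $X^{[\vv]}$ is a fixed locus of a cyclic group in an ordinary
Hilbert scheme, so it is smooth. This device is known; see \cite{Bi} and
\cite[\S2.2]{FR}. Gao \cite{Ga} uses it for Hilbert schemes of complex
orbisurfaces, which include the present schemes.
\item
Only an upper bound is needed for the dimension of a general punctual
scheme. Once the Jordan type of one coordinate is fixed, the other
coordinate moves in a vector space, and the bound is a sum of squares
(Proposition \ref{prop;dim}). Counts of this kind are familiar for
commuting nilpotent matrices \cite{Ba,BE}. Ours is closest to the
estimate for the chainsaw quiver in \cite[\S2]{FR}.
\item
One inequality bounds the support, whatever the signs and types of
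$\vu_1,\vu_2$ (Proposition \ref{prop;support}). It is a variant of the
usual estimate for fibre products of semismall maps; see \cite{dCM}.
\item
The constants come from a section of a tautological bundle and a section
of its dual (Proposition \ref{prop;number}). The second section is the
trace, which Haiman \cite{H} used to cut out the punctual Hilbert scheme.
For $\vu\in C_0$, the resulting Chern class formula is contained, in
cohomology, in Lehn's work \cite{L}.
\end{itemize}
In particular, we do not assume the relation for the ordinary Hilbert
schemes, nor the values of its constants.

\section{Preliminary}

\subsection{Quoted results}

We use two smoothness theorems, over a field or a discrete valuation
ring. The Hilbert schemes of points of $\Aff^2$ are smooth
\cite[\S2]{Fo}. The fixed scheme of a finite group of invertible order,
acting on a smooth separated scheme, is smooth \cite[\S3]{Ed}.

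We also use refined intersection products and the following facts from
\cite{Fu}. If a component of a scheme-theoretic intersection has the
expected dimension and is generically reduced, then its multiplicity is
one (Proposition 8.2). If the zero scheme of a section of a vector bundle
has the expected dimension and is generically reduced, then it represents
the top Chern class (Proposition 14.1). Over a discrete valuation ring,
specialization of cycles preserves rational equivalence and commutes with
Chern classes (\S20.3).

\subsection{Chains of ideals}

Each argument below involves finitely many vectors. Choose $N$ such that
their coordinates vanish for $|\alpha|>N$ and such that $2N+1$ is
invertible in $k$. Set $r:=2N$. Given $E=(I,\cG_*)$, let
$\cF_\alpha:=\ker(I\to\cG_\alpha)$, and rename the sequence
\[
 \cF_1\subset\dots\subset\cF_{N+1}=I=\cF_{-N}(D)\subset\dots\subset\cF_0(D)
\]
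as $I_0\subset\dots\subset I_r$. Each term agrees with $I$ off a finite
set. It therefore maps to zero in $\cO_D(D)$, so it is an ideal of finite
colength. Thus a parabolic ideal is the same as a chain of ideals of
finite colength
\begin{equation}\label{eq;chain}
 I_0\subset I_1\subset\dots\subset I_r
 \qquad\text{with}\qquad I_r(-D)\subset I_0 .
\end{equation}
The same holds for flat families, because a fibrewise injective map of
flat families has a flat cokernel. The vector $\vv$ records the lengths
of the quotients $V_i:=\cO/I_i$, which decrease from
$\length V_0=m(\vv)$ to $\length V_r=n(\vv)$. So $X^{[\vv]}$ is closed in
a product of Hilbert schemes of $X$. We have $\Supp E=\Supp V_0$. The
chain is constant away from $D$. If $\vv\in\ZZ\ve_0$, it is constant
everywhere and $D$ plays no role.

A chain and its infinitesimal deformations involve only the formal
neighbourhood of its support. This has two consequences. A superscript
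$\circ$ on a product denotes the open set where the supports are pairwise
disjoint.
\begin{itemize}
\item[(L1)]
Chains $E,F$ with disjoint supports have a union $E\sqcup F$, given by
termwise intersection. A family whose support is divided into two
disjoint closed sets is uniquely a union of two families with those
supports. In particular, the union map
$\sigma:(X^{[\vv]}\times X^{[\vw]})^\circ\to X^{[\vv+\vw]}$ is \'etale.
\item[(L2)]
Give $\Aff^2$ the divisor $x=0$. We can cover $X$ by open sets $U$ with
\'etale maps $(x,y):U\to\Aff^2$ such that $D\cap U=\{x=0\}$. The chains
whose support lies in $U$ and maps injectively to $\Aff^2$ form an open
subscheme of $X^{[\vv]}$, which is \'etale over $(\Aff^2)^{[\vv]}$.
\end{itemize}

\subsection{Smoothness}

\begin{prop}\label{prop;smooth}
The scheme $X^{[\vv]}$ is smooth and projective, of pure dimension
$d(\vv)$.
\end{prop}
\pf
Projectivity was seen above. For the rest, (L1) and (L2) reduce us to
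$\Aff^2$. Set $x=t^{r+1}$, and grade $R:=k[t,y]$ by $\ZZ/(r+1)$ with
$\deg t=1$ and $\deg y=0$. Condition (\ref{eq;chain}) says exactly that
$J:=\bigoplus_{i=0}^rt^iI_i$ is an ideal of $R$. So $(\Aff^2)^{[\vv]}$ is
open and closed in the scheme of graded ideals of finite colength. That
scheme is the fixed scheme of the $(r+1)$-th roots of unity in the
Hilbert scheme of points of $\operatorname{Spec}R$, hence it is smooth.
This argument also works over a discrete valuation ring with residue
field $k$.

Let $Q:=R/J=\bigoplus t^iV_i$ and $L:=\End_k(Q)$. The tangent space at
$J$ is $\Hom_R(J,Q)_0=\Ext^1_R(Q,Q)_0$, the middle cohomology of the
Koszul complex
\[
 L_0\longrightarrow L_0\oplus L_1\longrightarrow L_1,\qquad
 f\mapsto([y,f],[t,f]),\quad (g,h)\mapsto[t,g]-[y,h].
\]
The kernel on the left is $\End_R(Q)_0\simeq V_0$. Under the trace
pairing, the cokernel on the right is dual to
$\End_R(Q)_{-1}\simeq V_r$. The Euler characteristic is zero, so the
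tangent space has dimension $m(\vv)+n(\vv)$.
\qed

\section{The punctual parabolic Hilbert schemes}

Let $P(\va)\subset(\Aff^2)^{[\va]}$ be the reduced projective scheme of
chains supported at the origin; $P(0)$ is a point. By (L2), the parabolic
ideals of length $\va$ supported at $z\in X$ form a copy $P_z(\va)$ of
$P(\va)$ if $z\in D$ or $\va\in\ZZ\ve_0$. Otherwise there are none.

\subsection{The dimension}

\begin{prop}\label{prop;dim}
Let $m=m(\va)$ and $n=n(\va)$.
\begin{enumerate}
\item We have $\dim P(\va)\leq n$.
\item If $\va\in C$, the chains with
$I_0=(y^m,\ x-c_1y-\dots-c_{m-1}y^{m-1})$ form an open subset
$\Aff^{m-1}\subset P(\va)$, whose complement has dimension less than
$m-1$.
\end{enumerate}
\end{prop}
\pf
Divide $P(\va)$ into finitely many constructible strata according to the
isomorphism classes of the nilpotent $k[y]$-modules $V_0,\dots,V_r$. Fix
a stratum $\Sigma$ and modules $V_i$ in these classes. With indices taken
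modulo $r+1$, let
\[
 M:=\bigoplus_i\Hom_{k[y]}(V_i,V_{i+1}),\qquad
 G:=\prod_i\Aut_{k[y]}(V_i).
\]
For $f=(f_i)\in M$, let $x$ act on each $V_i$ by going once around the
cycle. Let $M_{\rm nil}\subset M$ be the closed cone where $x$ is
nilpotent. Consider the pairs $(f,\xi)\in M_{\rm nil}\times V_0$ such
that $f_0,\dots,f_{r-1}$ are onto and $\xi$ generates $V_0$ over
$k[x,y]$. The annihilators of the vectors $f_{i-1}\cdots f_0\xi\in V_i$
form a chain in $\Sigma$. Every chain in $\Sigma$ arises in this way,
from $\xi=1$ and the cycle
$V_0\to\dots\to V_r\stackrel{x}{\to}V_0$. The group $G$ acts freely on
the pairs and does not change the chain. Hence
\[
 \dim\Sigma\leq\dim M_{\rm nil}+m-\dim G .
\]
Let $\lambda_{ij}:=\dim y^jV_i/y^{j+1}V_i$. The maps between Jordan
blocks of sizes $p$ and $q$ form a space of dimension $\min(p,q)$, so
$\dim\Hom_{k[y]}(V_i,V_{i'})=\sum_j\lambda_{ij}\lambda_{i'j}$. Since the
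$\lambda_{ij}$ are integers,
\[
 \dim G-\dim M=\frac12\sum_{i,j}(\lambda_{ij}-\lambda_{i+1,j})^2
 \geq\frac12\sum_i\bigl|\dim V_i-\dim V_{i+1}\bigr|=m-n .
\]
Suppose that all the $V_i$ have a common direct summand consisting of
$s\geq0$ Jordan blocks. Let every $f_i$ act by the same $s$ scalars on
these blocks, and by zero on a complement. This gives an $s$-dimensional
linear subspace of $M$ which meets the cone $M_{\rm nil}$ only at $0$. So
$\dim M_{\rm nil}\leq\dim M-s$, and
\begin{equation}\label{eq;stratum}
 \dim\Sigma\leq n-s .
\end{equation}
The first claim follows.

Let $\va\in C$, and let $b$ be the number of Jordan blocks of $V_0$. If
$n=m$, all the $V_i$ coincide and we can take $s=b$. If $n=m-1$, each
$V_i$ is $V_0$ or $V_r$. As $\lambda_{rj}\leq\lambda_{0j}$, the module
$V_r$ is obtained from $V_0$ by shortening one block, and we can take
$s=b-1$. In both cases (\ref{eq;stratum}) gives $\dim\Sigma\leq m-b$.
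Finally, $b=1$ means that $1,y,\dots,y^{m-1}$ is a basis of $V_0$. Then
$I_0$ has the stated form, with arbitrary $c_j$, and
$I_i=I_0+(y^{\dim V_i})$.
\qed

When $P(\va)$ is nonempty, we set $\delta(\va):=d(\va)-2\dim P(\va)$. The
first claim gives $\delta(\va)\geq m(\va)-n(\va)$, which is positive
unless $\va\in\{0\}\cup C_0$. Together with the second claim, this yields
the following.

\begin{cor}\label{cor;delta}
We have $\delta(0)=0$, $\delta(\va)=2$ for $\va\in C_0$, and
$\delta(\va)\geq1$ for all $\va\neq0$.
\qed
\end{cor}

\subsection{The intersection number}

For $\vu\in C$, let $S(\vu)\subset Y_\vu\times X^{[\vu]}$ be the reduced
closed subscheme of pairs $(z,F)$ with $\Supp F=\{z\}$. By (L2) and
translations in $\Aff^2$, it is a Zariski locally trivial fibration over
$Y_\vu$ with fibres $P_z(\vu)$. Therefore
\begin{equation}\label{eq;dimS}
 \dim S(\vu)=\dim Y_\vu+m(\vu)-1=\tfrac12\bigl(d(\vu)+\dim Y_\vu\bigr).
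\end{equation}
Let $\pr$ be the projection to $X^{[\vu]}$.

\begin{prop}\label{prop;number}
For every $z\in Y_\vu$, the intersection number
$\pr_*[S(\vu)]\cdot[P_z(\vu)]$ on $X^{[\vu]}$ equals $\mu(\vu)$.
\end{prop}
\pf
The number depends only on an \'etale neighbourhood of the complete
scheme $P_z(\vu)$. By (L2) we may work on $\Aff^2$, with
$P_z(\vu)=P(\vu)$. Write $m=m(\vu)$, $S=S(\vu)$ and $P=P(\vu)$. Let $B$
be the bundle of rank $m$ on $(\Aff^2)^{[\vu]}$ with fibres $V_0$.

Define $\Xi\subset Y_\vu\times(\Aff^2)^{[\vu]}$ as follows. If
$\vu\in C_0$, it is the universal subscheme. Otherwise it is the graph of
the morphism to $D$ given by the support of the length one sheaf
$I_r/I_0$. In both cases $S\subset\Xi$, and
$\pr:\Xi\to(\Aff^2)^{[\vu]}$ is finite and flat of degree $|\mu(\vu)|$.
Evaluation at the marked point gives an exact sequence
$0\to B'\to\pr^*B\to\cO_\Xi\to0$.

We use the chart of $\Xi$ where $1,y,\dots,y^{m-1}$ is a basis of $V_0$.
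Let $(x_0,y_0)\in Y_\vu$ be the marked point, and let $\eta:=y-y_0$. On
this chart
\[
 I_0=\bigl(\eta\,g(\eta),\ x-x_0-c_1\eta-\dots-c_{m-1}\eta^{m-1}\bigr),
 \qquad g\text{ monic of degree }m-1 .
\]
If $\vu\notin C_0$, then $I_r=I_0+(g)$, because $I_r/I_0$ is a line
subbundle of $V_0$ killed by $\eta$. So the marked point, the $c_j$ and
the lower coefficients of $g$ identify the chart with
$Y_\vu\times\Aff^{2m-2}$. Here $B'$ has the frame
$\eta,\dots,\eta^{m-1}$, and $S$ is defined by $g=\eta^{m-1}$. By
Proposition \ref{prop;dim}, the part of $S$ outside the chart has smaller
dimension. We claim that
\begin{equation}\label{eq;two}
 \deg\bigl(c_{m-1}(B')\cap[P]\bigr)=1,\qquad
 [S]=c_{m-1}(B'^{\vee})\cap[\Xi].
\end{equation}

The function $x$ is a section of $B'$ over $P\subset\Xi$. It vanishes
only where $I_0=(x,y^m)$. Near this point its components are the
coordinates $c_1,\dots,c_{m-1}$ of $P$. This proves the first equality.

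For the second, assume first that $k$ has characteristic zero. The trace
of multiplication on $V_0$,
\[
 f\longmapsto\sum_{z'}\length_{z'}(V_0)\,f(z'),
\]
is a section of $B'^\vee$. It vanishes exactly where the support consists
of the marked point alone, that is, on $S$. On the chart, its components
are the first $m-1$ power sums of the roots of $g$. By Newton's
identities, they generate the same ideal as the lower coefficients of
$g$. So the zero scheme has codimension $m-1$ and is reduced on the
chart, and the second equality follows.

In positive characteristic, let $\Lambda$ be the ring of Witt vectors of
$k$, and let $K$ be its fraction field. The scheme $\Xi$, the bundle $B'$
and the chart are defined over $\Lambda$, and $\Xi$ is flat over
$\Lambda$ by the proof of Proposition \ref{prop;smooth}. The trace gives
the second equality over $K$. The closure of $S_K$ has special fibre
supported in $S$, and on the chart it is defined by $g=\eta^{m-1}$. Hence
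$[S_K]$ specializes to $[S]$, and the equality holds over $k$.

Now (\ref{eq;two}) and the projection formula show that
$\pr_*[S]=(-1)^{m-1}|\mu(\vu)|\,c_{m-1}(B)$, and that this class has
degree $\mu(\vu)$ on $P$.
\qed

\section{The composition of incidence varieties}

\subsection{The open part of an incidence variety}

\begin{lem}\label{lem;Z}
Let $\vu\in C$.
\begin{enumerate}
\item
$Z^\circ(\vv,\vu)$ is the open subset of $Z(\vv,\vu)$ where
$z\notin\Supp E$. The map $(E,z,F)\mapsto(E,z,E\sqcup F)$ is an
isomorphism $(X^{[\vv]}\times S(\vu))^\circ\simeq Z^\circ(\vv,\vu)$.
\item
$2\dim Z(\vv,\vu)=d(\vv)+\dim Y_\vu+d(\vv+\vu)$.
\item
Every point $(E,z,E')$ of $Z(\vv,\vu)$ satisfies $E=E'$ on
$X\setminus\{z\}$.
\end{enumerate}
By transposition, the last two claims also hold for $\vu\in-C$.
\end{lem}
\pf
The map in the first claim has reduced source and image
$Z^\circ(\vv,\vu)$. It is a monomorphism by (L1). As a map to the open
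set $\{z\notin\Supp E\}$ of the triple product it is proper, hence a
closed immersion. This proves the first claim, and the second follows
from (\ref{eq;dimS}). On $Z^\circ(\vv,\vu)$ we have $I_i'\subset I_i$,
which is a closed condition. The flat families $I_i/I_i'$ are there
supported at $z$, which is again a closed condition. This proves the
third claim.
\qed

\subsection{The estimate of the support}

Fix $\vv$ and $\vu_1,\vu_2\in\tilde C$, and write
$\vv'':=\vv+\vu_1+\vu_2$. The fibre product
\[
 \Gamma:=Z(\vv,\vu_1)\times_{X^{[\vv+\vu_1]}}Z(\vv+\vu_1,\vu_2)
\]
consists of tuples $(E,z_1,E',z_2,E'')$. It carries the refined
intersection product $\gamma\in CH_e(\Gamma)$ of the two incidence
cycles. By Lemma \ref{lem;Z},
\[
 2e=d(\vv)+\dim Y_{\vu_1}+\dim Y_{\vu_2}+d(\vv'').
\]
Let $\pi:\Gamma\to X^{[\vv]}\times Y_{\vu_1}\times Y_{\vu_2}\times
X^{[\vv'']}$ forget $E'$, and let $W$ be its image. The composition of
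the two correspondences is $\Theta(\vv,\vu_1,\vu_2):=\pi_*\gamma$. At
each point of $W$, Lemma \ref{lem;Z} gives
\begin{equation}\label{eq;jump}
 E=E''\text{ on }X\setminus\{z_1,z_2\},\qquad
 \ell_z(E'')-\ell_z(E)=\sum_{i:\,z_i=z}\vu_i\quad(z\in X).
\end{equation}
We single out two open subsets of $W$, which are disjoint by
(\ref{eq;jump}):
\begin{align*}
 W_0&:=\{z_1\neq z_2\text{ and }z_1,z_2\notin\Supp E\cap\Supp E''\},\\
 W_1&:=\{z_1,z_2\notin\Supp E\cup\Supp E''\}.
\end{align*}

\begin{prop}\label{prop;support}
We have $\dim W\leq e$ and $\dim\bigl(W\setminus(W_0\cup W_1)\bigr)<e$.
\end{prop}
\pf
Stratify $W$ by recording whether $z_1=z_2$ and, for each
$z\in\{z_1,z_2\}$, whether $z\in D$ and what the vectors
$\va_z:=\ell_z(E)$ and $\vb_z:=\ell_z(E'')$ are. Let $h_z:=1$ if $z\in D$
and $h_z:=2$ otherwise. A point of a stratum $\Sigma$ is determined by
the points $z$, the parts of $E$ and $E''$ at these points, and the
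common remainder. The remainder has length
$\vw=\vv-\sum\va_z=\vv''-\sum\vb_z$. Hence
$\dim\Sigma\leq d(\vw)+\sum_z\bigl(h_z+\dim P(\va_z)+\dim P(\vb_z)\bigr)$,
which is to say
\[
 2(e-\dim\Sigma)\geq\sum_{z\in\{z_1,z_2\}}
 \Bigl(\Bigl[\delta(\va_z)+\delta(\vb_z)
 +\sum_{i:\,z_i=z}\dim Y_{\vu_i}\Bigr]-2h_z\Bigr).
\]
Each nonzero term in the square bracket is at least $h_z$. This follows
from Corollary \ref{cor;delta}, since only multiples of $\ve_0$ occur at
a point outside $D$. Moreover, at least two terms are nonzero: either
$z_1=z_2$, or $\va_z\neq\vb_z$ by (\ref{eq;jump}). So $\dim\Sigma\leq e$.
Equality forces exactly two nonzero terms in each bracket. Then
$\Sigma\subset W_0$ if $z_1\neq z_2$, and $\Sigma\subset W_1$ if
$z_1=z_2$.
\qed

\subsection{The two multiplicities}

By Proposition \ref{prop;support}, the class $\pi_*\gamma\in CH_e(W)$ is
a linear combination of $e$-dimensional components of $W$. Its
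restrictions to $W_0$ and $W_1$ determine the coefficients.

\begin{lem}\label{lem;W0}
The restriction of $\pi_*\gamma$ to $W_0$ is $[W_0]$. The exchange $\tau$
of the factors $Y_{\vu_1}$ and $Y_{\vu_2}$ identifies the sets $W_0$ for
$(\vv,\vu_1,\vu_2)$ and for $(\vv,\vu_2,\vu_1)$.
\end{lem}
\pf
Let $\vu_i^+$ be the one of $\pm\vu_i$ which lies in $C$, and let
\[
 \vw:=\vv+\sum_{i:\,\vu_i\in-C}\vu_i,\qquad
 T:=\bigl(X^{[\vw]}\times S(\vu_1^+)\times S(\vu_2^+)\bigr)^\circ .
\]
To a point $(E_0,(z_1,F_1),(z_2,F_2))$ of $T$ we attach
\begin{equation}\label{eq;T}
 E=E_0\sqcup\bigsqcup_{i:\,\vu_i\in-C}F_i,\qquad
 E''=E_0\sqcup\bigsqcup_{i:\,\vu_i\in C}F_i ,
\end{equation}
and the chain $E'$ obtained from $E$ by adding or removing $F_1$,
according to the sign of $\vu_1$. This defines a morphism
$T\to\pi^{-1}(W_0)$.

Conversely, over $W_0$ the chain $E'$ agrees with $E''$ near $z_1$ and
with $E$ near $z_2$. So $(E,z_1,E')$ and $(E',z_2,E'')$ both lie in the
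open parts $Z^\circ$. Lemma \ref{lem;Z} then supplies the families $F_1$
and $F_2$, and (L1) supplies the common remainder $E_0$. Thus
$\pi^{-1}(W_0)\simeq T$ as schemes.

The scheme $T$ is reduced, and has dimension $e$ by (\ref{eq;dimS}). At a
general point of an $e$-dimensional component, each $(z_i,F_i)$ is a
general point of a top-dimensional component of $S(\vu_i^+)$. There the
intersection of the two incidence cycles is reduced and has the expected
dimension, so $\gamma|_T=[T]$. By (L1), the tuple $(E,z_1,z_2,E'')$
determines $E_0,F_1,F_2$, also in families. So the proper surjection
$T\to W_0$ is a monomorphism, hence an isomorphism. This proves the first
claim. The second holds because $T$ and (\ref{eq;T}) are symmetric in the
two indices, whether or not $T$ is empty.
\qed

When $\vu_1+\vu_2=0$, let $\Delta:=\{(E,z,z,E)\}$ be the diagonal copy of
$X^{[\vv]}\times Y_{\vu_1}$.

\begin{lem}\label{lem;W1}
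The set $W_1$ is empty unless $\vu_1=-\vu_2\in C$. In that case it is
open and dense in $\Delta$, and the restriction of $\pi_*\gamma$ to $W_1$
is $\mu(\vu_1)[W_1]$.
\end{lem}
\pf
Over $W_1$, (\ref{eq;jump}) forces $z_1=z_2=:z$ and $E=E''$. Then
$\vu_1+\vu_2=0$, and $\vu:=\vu_1=\ell_z(E')$ lies in $C$. In this case
$\pi^{-1}(W_1)$ consists of all the points $(E,z,E\sqcup F,z,E)$ with
$(z,F)\in S(\vu)$ and $z\notin\Supp E$. So $W_1$ is open and dense in
$\Delta$.

Near these points, both factors of $\Gamma$ equal
$(X^{[\vv]}\times S(\vu))^\circ$, and they map to $X^{[\vv+\vu]}$ through
$\sigma:(X^{[\vv]}\times X^{[\vu]})^\circ\to X^{[\vv+\vu]}$. Since
$\sigma$ is \'etale, the fibre product over the source of $\sigma$ is
open in the fibre product over its target, and it carries the same
refined class. This open set is $\pi^{-1}(W_1)$. On it, $\gamma$ is
therefore the restriction of $[X^{[\vv]}]\times\gamma_0$, where
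$\gamma_0$ is the refined product of $[S(\vu)]$ with itself over
$X^{[\vu]}$.

By (\ref{eq;dimS}), the image of $\gamma_0$ in $Y_\vu$ is a cycle of
dimension $\dim Y_\vu$. We find its coefficient on the component through
a point $z$ by pulling back along $\{z\}\to Y_\vu$. This replaces the
first factor $[S(\vu)]$ by $[P_z(\vu)]$. By Proposition
\ref{prop;number}, the coefficient is $\mu(\vu)$.
\qed

\section{The Heisenberg relation}

\begin{thm}\label{thm;chow}
For all $\vv$ and all $\vu_1,\vu_2\in\tilde C$,
\[
 \Theta(\vv,\vu_1,\vu_2)-\tau_*\Theta(\vv,\vu_2,\vu_1)
 =\epsilon_{\vu_1+\vu_2}\,\mu(\vu_1)\,[\Delta]
\]
in $CH_*\bigl(X^{[\vv]}\times Y_{\vu_1}\times Y_{\vu_2}\times
X^{[\vv+\vu_1+\vu_2]}\bigr)$.
\end{thm}
\pf
Proposition \ref{prop;support} and Lemmas \ref{lem;W0} and \ref{lem;W1}
give
\[
 \Theta(\vv,\vu_1,\vu_2)=[\overline{W_0}]+
 \begin{cases}
  \mu(\vu_1)[\Delta]&(\vu_1=-\vu_2\in C),\\
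  0&(\text{otherwise}).
 \end{cases}
\]
The terms $[\overline{W_0}]$ cancel in the difference, by Lemma
\ref{lem;W0}. Nothing is left if $\vu_1+\vu_2\neq0$. If $\vu_1+\vu_2=0$,
what is left is $\mu(\vu_1)[\Delta]$ for $\vu_1\in C$, and
$-\mu(\vu_2)[\Delta]=\mu(\vu_1)[\Delta]$ for $\vu_2\in C$.
\qed

\begin{cor}\label{cor;main}
Theorem {\rm\ref{thm;main}} holds.
\end{cor}
\pf
Let $a_1,a_2$ be homogeneous, let $c\in H^*(X^{[\vv]})$, and let
$p_1,\dots,p_4$ be the projections of the fourfold product. By the
projection formula, applying first $\fq_{\vu_1}(a_1)$ and then
$\fq_{\vu_2}(a_2)$ to $c$ gives
\[
 p_{4*}\bigl(p_1^*c\cup p_2^*a_1\cup p_3^*a_2\cup
 \Theta(\vv,\vu_1,\vu_2)\bigr).
\]
The other order gives $(-1)^{\deg a_1\deg a_2}$ times the same expression
with $\tau_*\Theta(\vv,\vu_2,\vu_1)$ in place of
$\Theta(\vv,\vu_1,\vu_2)$. With $[\Delta]$ in that place, the expression
equals $\bigl(\int a_1a_2\bigr)c$. Now apply Theorem \ref{thm;chow}.
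\qed

\end{document}
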